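# A short proof of the weighted $L^2$ restriction theorem for quadratic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the weighted $L^2$ restriction theorem of Cao, Li, Miao and Pang for quadratic manifolds of arbitrary codimension, including its sharpness assertions. The only substantial inputs are the decoupling theorem for quadratic forms and the Brascamp–Lieb inequality for fixed linear maps. The proof needs no wave packets, dyadic pigeonholing, Kakeya inequality or real algebraic geometry.

## 1. The theorem

Let $Q=(Q_1,\dots,Q_n)$ be real quadratic forms on $\mathbb R^d$. Put $D=d+n$ and
$$Ef(x,t)=\int_{[0,1]^d}e^{i(x\cdot\xi+t\cdot Q(\xi))}f(\xi)\,d\xi,\qquad z=(x,t)\in\mathbb R^d\times\mathbb R^n .$$
For $0<\alpha\le D$, let $s(\alpha)$ be the infimum of those $s$ for which
$$\|Ef\|_{L^2(B_R,H)}\lesssim_H R^s\|f\|_2\qquad(R\ge1)$$
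holds for every $H:\mathbb R^D\to[0,1]$ with $[H]_\alpha:=\sup_{z,\,r\ge1}r^{-\alpha}\int_{B(z,r)}H<\infty$.

Let $\mathfrak d_{d',n'}$ be the least number of variables on which $(Q\circ M_1)M_2$ depends, where $M_1$ is $d\times d$ of rank $d'$ and $M_2$ is $n\times n'$ of rank $n'$. Put $r_0=\mathfrak d_{d,1}$, $\tilde d=\max\{d':\mathfrak d_{d',n}=0\}$, and
$$\Gamma_p^\ell(Q)=\max_{0\le d'\le\ell,\ 0\le n'\le n}\Big[(d'-\mathfrak d_{d',n'})\Big(\frac12-\frac1p\Big)-\frac{2(n-n')}p\Big].\tag{1}$$
Let $V_\xi$ be the tangent space to the graph of $Q$ over $\xi$. Let $X(Q,k,m)$ be the largest integer $X\le d+1$ such that
$$\dim\{\xi\in\mathbb R^d:\dim\operatorname{proj}_{V_\xi}V<X\}\le k-2$$
for every $m$-dimensional subspace $V\subset\mathbb R^D$.

**Theorem 1** ([CLMP, Theorem 1.1]).

(a) $s(\alpha)\le\min\{(2\alpha-r_0)_+/4,\ n/2\}$.

(b) $s(\alpha)=0$ if and only if $\alpha\le r_0/2$, and $s(\alpha)=n/2$ if and only if $\alpha\ge D-\tilde d$.

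(c) For all $2\le k\le d+1$ and $2\le p\le\infty$,
$$s(\alpha)\le\max\Big\{\max_{1\le m\le D}\frac{m-X(Q,k,m)}{2m}\,\alpha,\ \ \frac{\Gamma_p^{k-2}(Q)}2+\frac{D-\alpha}{2p}+\frac{\alpha+n-d}4\Big\}.$$

The paper [CLMP] also has a separate theorem comparing nondegeneracy conditions, which is not treated here.

### Previous work

For paraboloids these bounds are due to Du–Zhang [DZ] and Shayya [Sh]. Hyperbolic paraboloids were treated in [BEH], and the case $(d,n)=(3,2)$ in [CMW]. Kim [K] recently sharpened the Du–Zhang estimate for elliptic hypersurfaces, using wave packets and refined decoupling.

The only earlier proof of Theorem 1 that I know is that of [CLMP]. It runs the Du–Zhang induction, with a phase-space decomposition and several rounds of pigeonholing. It also relies on two theorems of Gan–Guth–Oh [GGO]. One is a $k$-linear restriction theorem. The other is a multiscale decoupling theorem near semialgebraic sets, based on Tarski's projection theorem.

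### What is new

We keep the broad–narrow scheme of Bourgain–Guth [BG] and Du–Zhang. We use neither theorem of [GGO] and no lemma of [CLMP]. There are four simplifications.

1. The induction concerns a single constant, in a global inequality for weights $w^{1-2/p}$. Duality in Hölder's inequality then replaces all the pigeonholing and incidence counting (§6).
2. A compactness argument gives the broad–narrow dichotomy, so nothing has to be uniform over varieties or transversal configurations (Lemma 7).
3. A one-line identity shows that the exceptional varieties are countable unions of nearly flat sets. This replaces the semialgebraic covering theorem (Lemma 5).
4. The broad estimate follows directly from the Fourier support of $|F|^2$, with the weight as one more Brascamp–Lieb factor (Lemma 6).

We also supply one missing step. For $p<\max_m 2m/X(Q,k,m)$, the proof in [CLMP] appeals to interpolation. That gives a convex combination of the two endpoint exponents. The asserted exponent is convex in $1/p$, so it can be smaller. The main part of Lemma 3 below covers this range.

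## 2. Tools

The *spectrum* of a function is the support of its Fourier transform. Constants may depend on $Q,\alpha,p,\varepsilon$. We cite two results, both of which also underlie the original proof.

**Decoupling** [GOZZ, Theorem 1.1]. *Let $P$ be an $n$-tuple of quadratic forms on a Euclidean space $L$, and let $2\le p\le\infty$ and $K\ge1$. Let $c_i\in L$ satisfy $|c_i|\le C_0$, with at most $C_0$ of them in any ball of radius $1/K$. If $G_i$ has spectrum in $\{|\xi-c_i|\le C_0/K,\ |\zeta-P(\xi)|\le C_0/K^2\}$, then*
$$\Big\|\sum G_i\Big\|_p^2\le C_{P,p,C_0,\varepsilon}\,K^{2\Gamma_p^{\dim L}(P)+\varepsilon}\sum\|G_i\|_p^2 .\tag{D}$$

This form follows from the one for dyadic caps by a fixed rescaling and a splitting into boundedly many subfamilies. For $p=\infty$ it is Cauchy–Schwarz.

**Brascamp–Lieb** [Ma, Theorem 1]. *Fix linear surjections $\pi_j:\mathbb R^D\to\mathbb R^{d_j}$ and exponents $q_j\in[0,1]$. If each $g_j\ge0$ varies by a bounded factor on unit balls, then for every ball $B$ of radius $K\ge1$,*
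$$\int_B\prod_j(g_j\circ\pi_j)^{q_j}\lesssim\max_{V}K^{\dim V-\sum_jq_j\dim\pi_jV}\prod_j\Big(\int g_j\Big)^{q_j},\tag{BL}$$
*where $V$ runs over the subspaces of $\mathbb R^D$.*

In [Ma] the $g_j$ are constant on unit lattice cubes. Our form follows by translating and taking suprema over those cubes.

Write $\langle z\rangle=(1+|z|^2)^{1/2}$. Fix $\phi\asymp\langle z\rangle^{-D-1}$ with spectrum in the unit ball. For example, take $\phi=\langle\cdot\rangle^{-D-1}*|\psi|^2$ with $0\ne\hat\psi\in C_c^\infty(B_{1/2})$. Put $\phi_r=r^{-D}\phi(\cdot/r)$. Then:

- $\phi_r*\phi_{r'}\lesssim\phi_{r'}$ for $r\le r'$;
- if $u\ge0$, then $u*\phi$ varies by a bounded factor on unit balls;
- $|F|^2\lesssim|F|^2*\phi$ if $F$ has spectrum in a fixed ball.

For $U\subset\mathbb R^d$ put
$$\Sigma_R(U)=\{(\xi,\zeta):\xi\in U,\ |\zeta-Q(\xi)|\le1/R\}.$$
The *parabolic rescaling*
$$(\xi,\zeta)\mapsto\big(h^{-1}(\xi-c),\ h^{-2}(\zeta-Q(c)-\nabla Q(c)(\xi-c))\big)\tag{2}$$
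maps $\Sigma_R(U)$ onto $\Sigma_{h^2R}(h^{-1}(U-c))$.

Write $w(B)=\int_Bw$. Let $\mathcal W_\rho$ be the set of integrable $w\ge0$ with $w(B(z,r))\le r^\alpha$ for all $z$ and all $r\ge\rho$.

## 3. Reformulation in terms of subspaces

Let $A(t)$ be the Hessian of $t\cdot Q$, and put
$$\pi_\xi(x,t)=x+A(t)\xi .$$
Since $\ker\pi_\xi=V_\xi^\perp$, we have $\dim\pi_\xi V=\dim\operatorname{proj}_{V_\xi}V$.

For subspaces $L\subset\mathbb R^d$ and $T\subset\mathbb R^n$, let
$$A(T)L=\operatorname{span}\{A(t)u:t\in T,\ u\in L\},\qquad T_L=\{t:t\cdot Q=0\text{ on }L\}.$$
Directly from the definitions, $r_0=\min_{t\ne0}\operatorname{rank}A(t)$ and $\tilde d=\max\{\dim L:T_L=\mathbb R^n\}$.

Put $\theta=1-2/p\in[0,1]$. Then
$$\Gamma^\ell_p(Q)=\max_{\dim L\le\ell}\gamma(L),\qquad\gamma(L):=\tfrac\theta2\dim L-(1-\theta)(n-\dim T_L).\tag{3}$$
Indeed, suppose $(Q\circ M_1)M_2$ depends on $v$ variables. Then $M_1$ maps the span of the other coordinate vectors onto a subspace $L$ with $d'-v\le\dim L\le d'$ and $\dim T_L\ge n'$. So each term of (1) is at most some $\gamma(L)$. Conversely, $\gamma(L)$ is the term with $d'=\dim L$ and $n'=\dim T_L$, for which $\mathfrak d_{d',n'}=0$.

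With $\ell=k-2$, twice the second entry in Theorem 1(c) is
$$\begin{aligned}N(\theta)&:=n+\Gamma_p^\ell(Q)-\tfrac\theta2(D-\alpha)\\&=\max_{\dim L\le\ell}\Big[(1-\theta)\dim T_L+\tfrac\theta2(\dim L+\alpha+n-d)\Big].\end{aligned}\tag{4}$$

**Theorem 2.** *Let $0\le\ell\le d$ and $0\le b\le1$. Suppose that*
$$\dim T\le b\,(\dim T+\dim A(T)L)\quad\text{for all $T$ and all $L$ with }\dim L>\ell.\tag{5}$$
*Then $2s(\alpha)\le M:=\max\{b\alpha,\ \min_{[0,1]}N\}$.*

This implies Theorem 1(c). Take $\ell=k-2$ and $b=\max_m(m-X(Q,k,m))/m$. Given $T\neq0$ and $\dim L>k-2$, put $V=A(T)L\times T$ and $m=\dim V$. Then $\dim\pi_\xi V=m-\dim T$ for every $\xi\in L$. Hence $X(Q,k,m)\le m-\dim T$, which gives (5).

We prove Theorem 2 in §§3–6. Fix $\varepsilon>0$, a minimizer $\theta$ of $N$, and the corresponding $p$. Put
$$\Gamma=\Gamma_p^\ell(Q)\ge0,\qquad\lambda=\min\{b,\theta\},\qquad\kappa=M-\lambda\alpha\ge0 .$$
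Call $L$ *tame* if $\gamma(L')\le\Gamma$ for all $L'\subset L$. By (3), applied to $Q|_L$, this says that the exponent $\Gamma_p^{\dim L}(Q|_L)$ in (D) is at most $\Gamma$.

**Lemma 3.** *If $\Phi(T):=\dim T-\lambda(\dim T+\dim A(T)L)>\kappa$ for some $T$, then $L$ is tame.*

*Proof.* The hypothesis passes to subspaces of $L$. So we may assume that $L$ maximizes $\gamma$ among its own subspaces, and it suffices to show $\dim L\le\ell$.

Suppose $\dim L>\ell$. If $\lambda=b$, then (5) gives $\Phi(T)\le0$, a contradiction. It remains to treat the case $\lambda=\theta<b$.

Test (4) on an $\ell$-dimensional subspace of $L$. This gives $N(\theta)\ge(1-\theta)\dim T_L+\theta N(1)$. Since $N(1)\ge N(\theta)$ and $\theta<1$, we obtain
$$\dim T_L\le N(\theta)\le M.$$

Put $W=A(T)L$, $L'=L\cap W^\perp$ and $T'=T\cap T_L$. Let $a=\dim L/L'$ and $e=\dim T/T'$. We have $T_{L'}\supset T_L+T$, so $\dim T_{L'}\ge\dim T_L+e$. The inequality $\gamma(L')\le\gamma(L)$ therefore gives
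$$(1-\theta)e\le\theta a/2 .$$
Also $A(T')L\subset W\cap L^\perp$. This space has codimension $a$ in $W$, because $a$ is the rank of the pairing of $L$ with $W$. Hence
$$\Phi(T')\ge\Phi(T)-(1-\theta)e+\theta a>\kappa .$$
On the other hand, (5), $\dim T'\le M$ and $M\ge b\alpha$ give
$$\Phi(T')\le(1-\theta/b)\dim T'\le(1-\theta/b)M\le M-\theta\alpha=\kappa.$$
This is a contradiction. ∎

For each subspace $V\subset\mathbb R^D$ define the *exceptional set*
$$Z_V=\{\xi\in[0,1]^d:\ \dim(V\cap\ker\pi_\xi)>\lambda\dim V+\kappa\}.$$

## 4. Narrow sets

Dyadic cubes are closed subcubes of $[0,1]^d$, and $h_\tau$ is the side of $\tau$. Neighbourhoods of subsets of $[0,1]^d$ are relative to $[0,1]^d$.

A finite family $\mathcal T$ of dyadic cubes with disjoint interiors has *cost* at most $\eta$ if
$$\Big\|\sum_{\tau\in\mathcal T}G_\tau\Big\|_p^2\le\eta\sum_{\tau\in\mathcal T}h_\tau^{-2\Gamma-\varepsilon}\|G_\tau\|_p^2\tag{6}$$
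for all $G_\tau\in L^2$ with spectrum in $\Sigma_{h_\tau^{-2}}(3\tau)$. A set $Y\subset[0,1]^d$ is *narrow* if, for every $\eta>0$, some family of cost at most $\eta$ covers a neighbourhood of $Y$.

The next lemma uses the familiar iteration of Pramanik–Seeger [PS].

**Lemma 4.** *For every tame $L$ there is $K$ such that every $Y\subset[0,1]^d$ satisfying*
$$\operatorname{dist}(\xi-\xi',L)\le K^{-2}|\xi-\xi'|\qquad(\xi,\xi'\in Y)\tag{7}$$
*is narrow.*

*Proof.* Let $K$ be a large power of two and let $\delta=K^{-i}$. The family $\mathcal T$ of dyadic $\delta$-cubes meeting $Y$ covers a neighbourhood of $Y$. Given $G_\tau$ as in (6), put $G_\omega=\sum_{\tau\in\mathcal T,\,\tau\subset\omega}G_\tau$.

Let $\omega$ be a dyadic cube of side $h\ge K^2\delta$ containing a point $c\in Y$, and let $\omega'$ run over its subcubes of side $h/K$. Apply (2). By (7), the rescaled spectra of the $G_{\omega'}$ lie within $O(K^{-2})$ of the graph of $Q|_L$, over boundedly overlapping balls of radius $O(1/K)$.

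Restricting a function to a translate of $L\times\mathbb R^n$ projects its spectrum orthogonally onto $L\times\mathbb R^n$. So (D) applies on each translate. Integrating over the translates with Minkowski's inequality gives
$$\|G_\omega\|_p^2\le C_LK^{2\Gamma+\varepsilon/4}\sum_{\omega'}\|G_{\omega'}\|_p^2 .$$
Fix $K$ with $C_L\le K^{\varepsilon/4}$. Iterate from side $1$ down to side $K\delta$, and use Cauchy–Schwarz for the last step. This shows that $\mathcal T$ has cost at most $K^d\delta^{\varepsilon/2}$, which tends to $0$ as $i\to\infty$. ∎

**Lemma 5.** *A compact set $S$ contained in a finite union of exceptional sets is narrow.*

*Proof.* Fix $V$, and put
$$T(\xi)=\{t:(-A(t)\xi,t)\in V\},\qquad W(\xi)=\pi_\xi V,$$
$$L(\xi)=\{u:A(t)u\in W(\xi)\text{ for all }t\in T(\xi)\}.$$
Here $T(\xi)$ is isomorphic to $V\cap\ker\pi_\xi$, so $\dim T(\xi)+\dim W(\xi)=\dim V$. By Lemma 3, $L(\xi)$ is tame for every $\xi\in Z_V$.

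For $t\in T(\xi')$ we have the identity
$$A(t)(\xi-\xi')=\pi_\xi(-A(t)\xi',t)\in W(\xi).\tag{8}$$
Split $Z_V$ into finitely many sets $Z$ on which $\pi_\xi|_V$ has constant rank. On each $Z$, the subspaces $T(\xi)$ and $W(\xi)$ vary continuously.

Let distinct $\xi,\xi'\in Z$ tend to $c\in Z$. By (8), every limit of $(\xi-\xi')/|\xi-\xi'|$ lies in $L(c)$. Thus, for any prescribed $K$, a neighbourhood of $c$ in $Z$ satisfies (7) with $L=L(c)$. By Lemma 4, $c$ has a narrow neighbourhood in $Z$. Countably many such neighbourhoods cover $Z$.

It follows that $S$ is covered by narrow sets $Y_1,Y_2,\dots$. Cover a neighbourhood of $Y_i$ by a family of cost at most $2^{-i}\eta$. Finitely many of these families cover a neighbourhood of $S$. Keep the maximal cubes of their union, and assign each to one family containing it. Passing to a subfamily does not increase the cost. By the triangle and Cauchy–Schwarz inequalities, the resulting family has cost at most $\sum2^{-i}\eta\le\eta$. ∎

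## 5. Broad tuples

A tuple $(U_1,\dots,U_J)$ of subsets of $[0,1]^d$ is *broad* if, for some constant $C$,
$$\int(w*\phi)^\lambda\prod_{j=1}^J(|F_j|^2*\phi)^{1/J}\le CR^{M-n+\varepsilon}\max_j\|F_j\|_2^2\tag{9}$$
for all $R\ge1$, all $w\in\mathcal W_1$, and all $F_j\in L^2$ with spectrum in $\Sigma_R(U_j)$.

The next proof iterates over scales with a fixed ratio, as in Guth [Gu] and Bejenaru [Be].

**Lemma 6.** *If $S\subset[0,1]^d$ is not contained in a finite union of exceptional sets, then some points $\xi_1,\dots,\xi_J\in S$ have neighbourhoods forming a broad tuple.*

*Proof.* **Choice of the points.** Each $Z_V$ is defined by an upper bound on the rank of $\pi_\xi|_V$. So it is the zero set in $[0,1]^d$ of a polynomial of degree at most $2d$, namely a sum of squares of minors. Let $n_0$ be the dimension of the space of polynomials of degree at most $2d$.

Choose the points successively. For each subset of $\{\xi_1,\dots,\xi_i\}$ that lies in some exceptional set, select one such set. Take $\xi_{i+1}\in S$ outside the finitely many selected sets.

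Consider the chosen points lying in a given $Z_V$. At each of them, some polynomial of degree at most $2d$ is nonzero while vanishing at the earlier ones. Evaluations at these points are therefore linearly independent, so there are at most $n_0$ of them.

Take $J\ge2nn_0/\varepsilon$, and set
$$(\pi_0,d_0,q_0,u_0)=(\mathrm{id},D,\lambda,w),\qquad(\pi_j,d_j,q_j,u_j)=(\pi_{\xi_j},d,1/J,|F_j|^2)\quad(j\ge1).$$
For every $V$,
$$\dim V-\sum_{j=0}^Jq_j\dim\pi_jV=\frac1J\sum_{j=1}^J\big(\dim(V\cap\ker\pi_j)-\lambda\dim V\big)\le\kappa+\frac\varepsilon2 .\tag{10}$$

**One step.** Let $U_j=B(\xi_j,1/K)\cap[0,1]^d$. Constants in this step do not depend on $K$. Put
$$m_{j,r}(z)=r^{d_j}(u_j*\phi_r)(rz),\qquad I(r)=\int\prod_{j=0}^Jm_{j,r}^{q_j}.$$
The left side of (9) is $I(1)$.

Let $1\le r\le R/K$ and $j\ge1$. The spectrum of $u_j*\phi_r$ consists of differences of points of $\Sigma_R(U_j)$ that have length at most $1/r$. For $\xi,\xi'\in U_j$,
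$$Q(\xi)-Q(\xi')=\nabla Q(\xi_j)(\xi-\xi')+O(|\xi-\xi'|/K).$$
Hence $m_{j,r}$ has spectrum in
$$\{|\xi|\le1,\ |\zeta-\nabla Q(\xi_j)\xi|\lesssim1/K\}.$$
Consequently $m_{j,r}=m_{j,r}*k_j$, where $k_j(x,t)=K^{-n}\chi(\pi_j(x,t),t/K)$ and $\chi$ is a fixed Schwartz function whose Fourier transform is $1$ on a large ball. For $j=0$ the same identity holds with $k_0=\chi$. In both cases
$$|k_j(z)|\lesssim K^{d_j}\langle\pi_jz\rangle^{-D-1}\phi_K(z).$$

Fix $z_0$. For $z\in B(Kz_0,K)$ it follows that $m_{j,r}(z)\lesssim g_j(\pi_jz)$, where
$$g_j(v)=K^{d_j}\int\langle v-\pi_jy\rangle^{-D-1}\phi_K(Kz_0-y)\,m_{j,r}(y)\,dy .$$
This function varies by a bounded factor on unit balls. Since $\phi_r*\phi_{Kr}\lesssim\phi_{Kr}$,
$$\int g_j\lesssim K^{d_j}(m_{j,r}*\phi_K)(Kz_0)\lesssim m_{j,Kr}(z_0).$$
By (BL) and (10),
$$\int_{B(Kz_0,K)}\prod_jm_{j,r}^{q_j}\lesssim K^{\kappa+\varepsilon/2}\prod_jm_{j,Kr}(z_0)^{q_j}.$$
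Integrate in $z_0$, and fix $K$ large enough to absorb the constant. We obtain
$$I(r)\le K^{\kappa+\varepsilon}I(Kr).$$

**Iteration.** Thus $I(1)\le R^{\kappa+\varepsilon}I(r)$ for some $r\ge1$ with $R/K<r\le R$. Since $w\in\mathcal W_1$, we have $m_{0,r}\lesssim r^\alpha$. For $j\ge1$ we have $\int m_{j,r}\lesssim r^{-n}\|F_j\|_2^2$. Hölder's inequality gives
$$I(r)\lesssim r^{\lambda\alpha-n}\max_j\|F_j\|_2^2.$$
As $\kappa+\lambda\alpha=M$, this proves (9). ∎

**Lemma 7.** *For every $\eta>0$ there is a dyadic $\delta$ such that every nonempty family $\mathcal S$ of dyadic $\delta$-cubes satisfies one of the following:*

(i) *it is covered by a family of cost at most $\eta$ whose cubes have side at least $\delta$;*

(ii) *some tuple of its cubes, with repetitions allowed, is broad.*

*Proof.* Otherwise there are counterexamples $\mathcal S_i$ with sides tending to $0$. After passing to a subsequence, their unions converge in the Hausdorff metric to a compact set $S$.

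If $S$ lies in a finite union of exceptional sets, Lemma 5 gives (i) for large $i$. If not, then for large $i$ each neighbourhood from Lemma 6 contains a cube of $\mathcal S_i$, which gives (ii). ∎

## 6. Proof of Theorem 2

Let $\eta>0$ be chosen below. Take $\delta$ from Lemma 7, and put $\rho=C_Q\delta^{-2}$ with $C_Q$ large. In this section, constants depend on $\eta,\delta,\rho$ only when marked with a subscript $\eta$.

For $R\ge1$, let $\Lambda(R)$ be the best constant in
$$\int w^\theta|F|^2\le\Lambda(R)\,R^{M-n+\varepsilon}\|F\|_2^2,\tag{11}$$
over all $w\in\mathcal W_\rho$ and all $F\in L^2$ with spectrum in $\Sigma_R([0,1]^d)$.

It suffices to show that $\Lambda$ is bounded. Indeed, take $w=H1_{B_R}/[H]_\alpha$ and $F=\psi(t/R)Ef$, where $\psi$ is Schwartz, has spectrum in the unit ball, and satisfies $|\psi|\ge1$ there. Then $\|F\|_2^2\asymp R^n\|f\|_2^2$ by Plancherel. Since $H\le H^\theta$, (11) gives $2s(\alpha)\le M+\varepsilon$.

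Tile $\mathbb R^D$ by lattice cubes $B$ of side $\rho$. By Hölder's inequality,
$$\int w^\theta|F|^2\le\sum_Bw(B)^\theta\|F\|_{L^p(B)}^2 .\tag{12}$$
We have $w(B)\lesssim_\eta1$ and
$$\|F\|^2_{L^p(B)}\lesssim_\eta\inf_B\,|F|^2*\phi.\tag{13}$$
So (12) is $\lesssim_\eta\|F\|_2^2$, and $\Lambda$ is bounded on bounded intervals.

Now let $R\ge\rho$ and $\|F\|_2=1$. For a dyadic cube $\tau$, let $F_\tau$ be the part of $F$ with frequencies in $\tau\times\mathbb R^n$. Put
$$\mathcal S(B)=\big\{\tau:\ h_\tau=\delta,\ \|F_\tau\|_{L^p(B)}\ge\tfrac12\delta^d\|F\|_{L^p(B)}\big\}.$$
This family is nonempty, because the remaining $\delta$-cubes contribute at most $\frac12\|F\|_{L^p(B)}$ in total. Call $B$ *narrow* if $\mathcal S(B)$ satisfies (i), and *broad* otherwise.

**Broad cubes.** Choose a broad tuple $(\tau_1,\dots,\tau_J)$ in $\mathcal S(B)$, depending only on $\mathcal S(B)$. By (13), applied to each $F_{\tau_j}$, and by $\lambda\le\theta$,
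$$w(B)^\theta\|F\|_{L^p(B)}^2\lesssim_\eta\int_B(w*\phi)^\lambda\prod_j(|F_{\tau_j}|^2*\phi)^{1/J}.$$
There are only finitely many possible families $\mathcal S(B)$, and $\rho^{-\alpha}w\in\mathcal W_1$. By (9), the broad cubes contribute at most $C_\eta R^{M-n+\varepsilon}$ to (12).

**Narrow cubes.** Let $\mathcal T$ be the covering family from (i). Then
$$\|F\|_{L^p(B)}\le2\Big\|\sum_{\tau\in\mathcal T}F_\tau\Big\|_{L^p(B)}.$$
Let $z_B$ be the centre of $B$. By the choice of $\rho$, the function $G_\tau=\phi((\cdot-z_B)/\rho)F_\tau$ has spectrum in $\Sigma_{h_\tau^{-2}}(3\tau)$. Apply (6), and enlarge the sum to all dyadic cubes of side at least $\delta$. Since $p\ge2$, we get
$$\|F\|_{L^p(B)}^2\lesssim\eta\sum_{h_\tau\ge\delta}h_\tau^{-2\Gamma-\varepsilon}\sum_{v\in\mathbb Z^D}\langle v\rangle^{-2D-2}\|F_\tau\|_{L^p(B+\rho v)}^2 .\tag{14}$$

Fix $v$ and $\tau=c+[0,h]^d$. By duality in Hölder's inequality on each cube,
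$$\sum_Bw(B)^\theta\|F_\tau\|_{L^p(B+\rho v)}^2=\sup_{\tilde w}\int\tilde w^\theta|F_\tau|^2,\tag{15}$$
where $\tilde w\ge0$ runs over the functions with $\tilde w(B+\rho v)=w(B)$ for all $B$. Each such $\tilde w$ lies in $C\mathcal W_\rho$, since it arises from a translate of $w$ by moving mass within $\rho$-cubes.

By (2), $|F_\tau|=|G\circ\Psi|$, where $G$ has spectrum in $\Sigma_{h^2R}([0,1]^d)$ and
$$\Psi(x,t)=(h\pi_c(x,t),\,h^2t),\qquad\det\Psi=h^{d+2n}.$$
The preimage under $\Psi$ of a ball of radius $r$ is covered by $O(h^{-n})$ balls of radius $r/h$. Hence
$$\tilde w\circ\Psi^{-1}\in Ch^{d+2n}h^{-n-\alpha}\,\mathcal W_\rho=Ch^{D-\alpha}\,\mathcal W_\rho .$$
Apply (11) to $G$ at the scale $h^2R\ge1$, and change variables back. This bounds (15) by
$$Ch^{\theta(D-\alpha)}\Lambda(h^2R)(h^2R)^{M-n+\varepsilon}\|F_\tau\|_2^2\le Ch^{2\Gamma+2\varepsilon}\Lambda(h^2R)R^{M-n+\varepsilon}\|F_\tau\|_2^2 ,$$
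where we used $M\ge N(\theta)$ and (4).

Multiply (14) by $w(B)^\theta$ and sum over the narrow cubes. For each $h$ we have $\sum_{h_\tau=h}\|F_\tau\|_2^2=1$. Adding the broad contribution gives
$$\Lambda(R)\le C_\eta+C\eta\sum_{\substack{h\text{ dyadic}\\\delta\le h\le1}}h^\varepsilon\Lambda(h^2R)\le C_\eta+C'\eta\sup_{1\le R'\le R}\Lambda(R').$$
Choose $\eta=1/(2C')$. Since $\Lambda$ is bounded on bounded intervals, it is bounded. This proves Theorem 2, and hence Theorem 1(c). ∎

## 7. Proof of Theorem 1(a) and (b)

### Upper bounds

Plancherel in $x$ gives $s(\alpha)\le n/2$.

For the other bound in (a) we use a Gaussian cutoff, as in [Mo] and [CLMP]. Put
$$\sigma(x,t)=\int_{\mathbb R^d}e^{i(x\cdot\xi+t\cdot Q(\xi))}e^{-|\xi|^2/2}\,d\xi.$$
In an orthonormal eigenbasis of $A(t)$, with eigenvalues $\mu_i$,
$$|\sigma(x,t)|=(2\pi)^{d/2}\prod_i\langle\mu_i\rangle^{-1/2}e^{-x_i^2/(2\langle\mu_i\rangle^2)}.$$
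All the $|\mu_i|$ are $\lesssim|t|$. By continuity of singular values and compactness of the unit sphere, at least $r_0$ of them are $\gtrsim|t|$. Thus
$$|\sigma(z)|\lesssim\langle t\rangle^{-r_0/2}e^{-c|x|^2/\langle t\rangle^2}\lesssim\langle z\rangle^{-r_0/2}.$$
The Gaussian is comparable to $1$ on $[0,1]^d$, so the $TT^*$ argument and Schur's test give
$$\|E\|^2_{L^2\to L^2(B_R,H)}\lesssim\sup_{z\in B_R}\int_{B_R}\langle z-y\rangle^{-r_0/2}H(y)\,dy\lesssim[H]_\alpha R^{(\alpha-r_0/2)_+}\log(2R).$$
This proves (a).

Next let $\alpha<D-\tilde d$. Apply Theorem 2 with $\ell=d$ and $b=0$, for which (5) is vacuous. In (4), $N$ is the maximum of finitely many affine functions of $\theta$. Those with $\dim T_L<n$ are below $n$ at $\theta=0$. Those with $\dim T_L=n$ have $\dim L\le\tilde d$, so they start at $n$ and have negative slope. Therefore $\min N<n$, and $s(\alpha)<n/2$.

### Lower bounds

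Clearly $s$ is nonnegative and nondecreasing. We may use weights $H_R$ that depend on $R$, provided $[H_R]_\alpha\lesssim1$. Indeed, the single weight $\frac12\sum_{j\ge1}j^{-2}H_{2^j}$ then gives the same lower bound up to a logarithm.

In both examples below, $f=1_\Omega$, and $H_R$ is the indicator of a subset of $B_R$ on which $|Ef|\gtrsim|\Omega|$. Then
$$\|Ef\|^2_{L^2(B_R,H_R)}\big/\|f\|_2^2\gtrsim|\Omega|\int H_R.\tag{16}$$
Let $c>0$ be a small constant.

**The case $\alpha\ge D-\tilde d$.** Let $Q$ vanish on a subspace $L$ of dimension $\tilde d$, and let $\xi_0$ be the centre of $[0,1]^d$. The subspace $V=\{z:\pi_{\xi_0}z\perp L\}$ has dimension $D-\tilde d$. For $z\in V$, the phase $x\cdot\xi+t\cdot Q(\xi)$ is constant on $\xi_0+L$.

Let $\Omega$ be the $c/R$-neighbourhood of $\xi_0+L$ in $[0,1]^d$. Let $H_R$ be the indicator of the $c$-neighbourhood of $V$ in $B_R$. The right side of (16) is comparable to $R^{-(d-\tilde d)}R^{D-\tilde d}=R^n$. Hence $s(\alpha)=n/2$.

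**The case $\alpha>r_0/2$.** We use the lattice example of [BBCRV]. By monotonicity we may assume $\alpha<r_0+1$. After linear changes of variables, $Q_1=\sum_{i\le r_0}\pm\xi_i^2$ and the cube becomes a fixed parallelepiped. Define $a$ by $a^{r_0+2}=R^{r_0+1-\alpha}$. Then $a\to\infty$ as $R\to\infty$, and $a^2\le R$.

Let $\Omega$ consist of those $\xi$ in the parallelepiped for which $(\xi_1,\dots,\xi_{r_0})$ is within $c/R$ of $a^{-1}\mathbb Z^{r_0}$. Then $|\Omega|\asymp(a/R)^{r_0}$. Let $H_R$ be the indicator of the $c$-neighbourhood, in $B_R$, of the lattice
$$x_1,\dots,x_{r_0}\in2\pi a\mathbb Z,\qquad t_1\in2\pi a^2\mathbb Z,\qquad\text{all other coordinates }0 .$$
On this set the phase lies in $2\pi\mathbb Z+O(c)$ for all $\xi\in\Omega$. Moreover $\int H_R\asymp R^\alpha$.

The mass of $H_R$ in a ball of radius $r$ is $\lesssim(1+r/a)^{r_0}(1+r/a^2)$. The logarithm of this bound is convex in $\log r$, and the bound is $\lesssim r^\alpha$ at $r=1$ and at $r=R$. Hence $[H_R]_\alpha\lesssim1$.

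The right side of (16) is comparable to $(a/R)^{r_0}R^\alpha=R/a^2$. Therefore
$$s(\alpha)\ge\frac{2\alpha-r_0}{2(r_0+2)}>0 .$$
Together with the upper bounds, this proves (b) and completes the proof of Theorem 1. ∎
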